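\documentclass[a4paper,twocolumn,prl,nofootinbib,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Wave function collapse for arbitrary repeated quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bauer and Bernard proved that repeated non-demolition measurements collapse the wave function at an exponential rate. We show that in finite dimension any series of measurements, even imperfect, destructive or adaptive, converges to a single measurement followed by a reversible encoding known to the observer. For identical probes the convergence is always exponential, and the optimal almost sure rate is a gap between Lyapunov exponents. It follows that stable quantum filters are exponentially stable, and that the block estimates of the entropy rate converge exponentially for every finite hidden Markov model.
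\end{abstract}

\maketitle

An indirect measurement couples a quantum system to a probe and then reads the probe. Suppose that the coupling preserves a basis of pointer states, which is the quantum non-demolition (QND) condition, and that the probes can tell these states apart. Bauer and Bernard \cite{BB} showed that an infinite series of readings then acts as one projective measurement. The system converges to a pointer state, chosen with the Born probabilities, at an exponential rate given by a relative entropy. We ask what is left of this theorem when nothing is assumed about the measurements.

Several parts of the answer are known. Within the QND setting, degenerate pointers and feedback were treated in \cite{BBB}, and continuous spectra in \cite{BCFFS}. Beyond it, Benoist, Greggio and Pellegrini \cite{BGP} proved that identical probes always select, exponentially fast, one of finitely many invariant subspaces called sectors. Their theorem controls the weights of the sectors, but not the state inside the selected one. For perfect measurements, those with one Kraus operator per outcome, Maassen and K\"ummerer \cite{MK} showed that the state either purifies or approaches dark subspaces, on which later measurements act isometrically. The convergence is exponential if there are no dark subspaces \cite{BFPP,BAGG} or if the measurement is irreducible \cite{BPS}. Among irreducible imperfect measurements, those which forget the initial state were characterized in \cite{ABBP}. We know of no general description of the limit in the imperfect case, and of no general rate. Even for classical hidden Markov models, exponential convergence of the entropy estimates has required conditions such as positivity \cite{Birch} or path-mergeability \cite{Travers}.

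The cavity experiment \cite{Guerlin} which motivated \cite{BB} leaves the QND setting as soon as photon losses or injected fields are included. The state then need not converge, and a simpler example shows what to expect instead. Take two qubits. Let each probe measure their parity, then flip the first qubit with probability $1/2$ and report whether it did. The state jumps forever between the even and odd subspaces. Yet nothing irreversible happens after the first probe: one qubit survives, and the record tells where it is stored. Collapse should therefore mean convergence up to a reversible encoding determined by the record.

Here is the general setting. The system has finite dimension $d$, $M_d$ denotes the $d\times d$ matrices, and $\rho_*=\one/d$. A probe is described by a probability $\mu$ on a standard Borel space $I$ of outcomes and a measurable family of completely positive (CP) maps $\Phi(i)$ on $M_d$, such that $\Psi=\int\Phi(i)\mu(di)$ is a channel, i.e. a trace preserving CP map. In the state $\rho$ the outcome has law $\tr[\Phi(i)\rho]\,\mu(di)$, and the new state is proportional to $\Phi(i)\rho$. Every quantum instrument has this form. We take for $\mu$ the law of the outcome in the state $\rho_*$, so that $\tr\Phi(i)\rho_*=1$. In a general protocol, the pair $(\mu,\Phi)$ used at step $n$ depends measurably on $n$ and on the earlier outcomes. If it is always the same, we say that the probes are identical.

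Let $\Phi_n$ be the map applied at step $n$, $W_{t,n}=\Phi_n\cdots\Phi_{t+1}$ and $W_n=W_{0,n}$. Let $\FF_n$ be generated by the first $n$ outcomes, and let $\QQ$ be the law of a record in which each outcome is drawn from the current $\mu$. For the initial state $\rho$, the true law $\PP_\rho$ of the record has density $\tr W_n\rho$ with respect to $\QQ$ on $\FF_n$. We write $\PP$ and $\EE$ when $\rho=\rho_*$. Since $\PP_\rho\leq d\,\PP$, almost sure (a.s.) statements refer to $\PP$ unless another law is named. With $p_n=\tr W_n\rho_*$, which is a.s. positive, set
\[
B_{t,n}=\frac{p_t}{p_n}W_{t,n},\qquad B_n=B_{0,n}.
\]
The state at time $n$ is $\rho_n=B_n\rho/\tr B_n\rho$, so $B_n$ describes all initial states at once.

All our linear maps preserve hermiticity. We use the trace norm $\norm{X}=\tr|X|$ on Hermitian matrices and the induced norm on maps. A positive map $T$ satisfies
\begin{equation}\label{eq:pos}
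\norm{TX}\leq\tr T|X|\leq\norm{X}\tr T\one,
\end{equation}
so that $1\leq\norm{B_n}\leq d$. An \emph{algebra} $A$ will be a finite direct sum of full matrix algebras, with maximally mixed state $a_*$. An \emph{encoding} of $A$ is a channel $J:A\to M_d$ which preserves the norm. We shall see that every encoding has a \emph{decoder}, a channel $R$ with $RJ=\id$.\\

Our results are the following.\\
$i)$ For every protocol there are an algebra $A$ and a CP map $K:M_d\to A$, determined by the whole record, and encodings $J_n$ of algebras $A_n$, determined by the first $n$ outcomes, such that a.s. $A_n=A$ for large $n$ and
\[
\norm{B_n-J_nK}\to0 .
\]
When $A_n\neq A$ we let $J_n$ vanish on $A$.\\
$ii)$ The map $K$ is a single measurement whose outcome is the record. For every $\rho$ the Born rule $d\PP_\rho=\tr(K\rho)\,d\PP$ holds, and the collapsed state $\rho_\infty=K\rho/\tr K\rho$ satisfies $\norm{\rho_n-J_n\rho_\infty}\to0$, $\PP_\rho$-a.s.\\
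$iii)$ For identical probes there are finitely many $\Psi$-invariant states $\sigma_\gamma$ with distinct ergodic laws $\PP_\gamma$, and almost every record has the frequencies of one of them, labeled $\Gamma$. The objects in $i)$ can be chosen so that $A=A_\Gamma$ depends only on $\Gamma$ and, for some $C$ and $\kappa<1$,
\begin{align}
\EE\norm{B_n-J_nK}&\leq C\kappa^n,\label{eq:main}\\
\sup_\rho\EE_\rho\norm{\rho_n-J_n\rho_\infty}&\leq C\kappa^n.\label{eq:mainstate}
\end{align}
$iv)$ For the same choice, let $r_\gamma=\dim A_\gamma$ and let $\lambda_1\geq\lambda_2\geq\cdots$ be the Lyapunov exponents of $W_n$ under $\PP_\gamma$, with $\lambda_{d^2+1}=-\infty$. Then $\Delta_\gamma=\lambda_1-\lambda_{r_\gamma+1}$ lies in $(0,\infty]$, and a.s.
\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}\frac1n\log\norm{B_n-J_nK}\leq-\Delta_\Gamma .
\end{equation}
Under $\PP_\gamma$ the limit exists and equals $-\Delta_\gamma$, and no choice satisfying $i)$ converges at a faster exponential rate. The same holds under $\PP$, with $\gamma=\Gamma$, if $\Psi$ has a full rank invariant state.\\
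$v)$ The remaining hypotheses cannot be dropped. The bound (\ref{eq:mainstate}) can fail if the probes are not identical. In infinite dimension even $ii)$ can fail, with identical probes.\\

The proofs combine martingales, as in \cite{BB}, with two borrowed ideas. The first is to turn convergence into exponential convergence through a submultiplicative average of exterior powers. It comes from \cite{BFPP} and was adapted to dark subspaces in \cite{BPS}. We apply it to the maps $W_n$ rather than to Kraus operators, with a weight that selects a sector. The second is to find the surviving algebra in the range of a limiting CP projection, as is done for the powers of one channel in \cite{Kuperberg,BNPV}. The sectors are those of \cite{BGP}, and Lyapunov gaps are familiar rates in classical filtering \cite{AZ}. The new steps are the construction of the projection along an arbitrary record, and a rule for choosing the encodings which settles exponentially fast.

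We begin the proofs with the decoder, which is the transpose channel used in \cite{BNPV}. Let $J$ be an encoding, $J^*$ its adjoint, $h=J\one$, and $\Pi_h$ the projector on the support of $h$. With inverses taken on the support,
\[
RX=J^*(h^{-1/2}Xh^{-1/2})+\tr[(\one-\Pi_h)X]\,a_*
\]
is a channel which depends measurably on $J$. If $q\in A$ is a projector, then $\norm{Jq-J(\one-q)}=\norm{Jq}+\norm{J(\one-q)}$, so these two positive matrices have orthogonal supports. Hence $h^{-1/2}(Jq)h^{-1/2}$ is the support projector of $Jq$. Its image $y$ under $J^*$ satisfies $0\leq y\leq\one$, $\tr qy=\tr q$ and $\tr(\one-q)y=0$. Thus $RJq=y=q$, and $RJ=\id$ because projectors span $A$.

Now consider any protocol. Given $\FF_n$, the next outcome has density $p_{n+1}/p_n$ with respect to the current $\mu$. For $n\geq t$ and a Hermitian $\FF_t$-measurable $X$, (\ref{eq:pos}) gives
\begin{align*}
\EE(\norm{B_{t,n+1}X}\,|\,\FF_n)&\leq\int\norm{\Phi(i)B_{t,n}X}\,\mu(di)\\
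&\leq\norm{B_{t,n}X}.
\end{align*}
So $\norm{B_{t,n}X}$ is a nonnegative supermartingale, and it converges a.s. Apply this to all $t$ and all $X$ in a countable dense set $\cX$ containing $\one$. By (\ref{eq:pos}), $B_{t,n}$ is a.s. bounded in $n$, so that
\[
N_t(X)=\lim_{n\to\infty}\norm{B_{t,n}X}
\]
exists for all $X$ simultaneously. These random seminorms satisfy $N_t(X)\leq N_t(|X|)$ and $N_t(X)=N_s(B_{t,s}X)$ for $s\geq t$. In particular the codimension $r_t$ of the kernel of $N_t$ is nondecreasing in $t$. By Fatou's lemma, $\EE(N_t(X)|\FF_t)\leq\norm{X}$ for $\FF_t$-measurable $X$.

Fix $t$ and $X\in\cX$. The quantity
\[
D_n=N_n(|B_{t,n}X|)-N_t(X)\geq0
\]
measures how much the positive and negative parts of $B_{t,n}X$ will cancel after time $n$. It satisfies
\[
\EE(D_n|\FF_n)\leq\norm{B_{t,n}X}-\EE(N_t(X)|\FF_n),
\]
and both terms on the right tend a.s. to $N_t(X)$. Hence $D_n\to0$ in probability. Choose a deterministic sequence of times along which $D_n\to0$ a.s., for all $t$ and $X\in\cX$. Since $\EE N_n(\one)\leq d$, Fatou's lemma shows that $\liminf N_n(\one)$ is a.s. finite along this sequence.

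Fix a record with all these properties. Extract a subsequence $n_k$ along which $N_{n_k}(\one)$ is bounded and $B_{t,n_k}$ converges, for each $t$, to a CP map $T_t$. Then
\[
\norm{T_tX}=N_t(X),\qquad T_t=T_sB_{t,s}\quad(s\geq t).
\]
The range of $T_t$ has dimension $r_t$ and increases with $t$, so it equals a fixed space $V$ for $t\geq t_0$. Since $\norm{T_{n_k}}\leq N_{n_k}(\one)$, we may extract again so that $T_{n_k}$ converges to a CP map $\cE$, with values in $V$. Taking $s=n_k\to\infty$ gives $T_t=\cE T_t$, so $\cE$ is a projection onto $V$. For $X\in\cX$, the convergence $D_{n_k}\to0$ gives
\[
\tr\cE|T_tX|=\lim_k\tr T_{n_k}|B_{t,n_k}X|=\norm{T_tX}.
\]
By density, for all Hermitian $x\in V$,
\begin{equation}\label{eq:abs}
\tr\cE|x|=\norm{x}.
\end{equation}

We now use the finite dimensional case of a theorem of Choi and Effros \cite{CE}: \textit{the range of a unital CP projection on a matrix algebra is the image of an algebra under a linear bijection which is CP together with its inverse.} Put $v=\cE\one$. Then $\cE v=v$, and all elements of $V$ live on the support of $v$. On that support, $X\mapsto v^{-1/2}\cE(v^{1/2}Xv^{1/2})v^{-1/2}$ is a unital CP projection with range $v^{-1/2}Vv^{-1/2}$. We obtain an algebra $A$ and a bijection $J:A\to V$ such that $J$ and $J^{-1}\cE$ are CP. We have $\tr Ja=\tr ga$ for some $g>0$, and replacing $Ja$ by $J(g^{-1/2}ag^{-1/2})$ makes $J$ a channel. For Hermitian $x=Ja$, (\ref{eq:pos}) and (\ref{eq:abs}) give
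\[
\norm{x}\leq\norm{a}=\norm{J^{-1}\cE x}\leq\tr\cE|x|=\norm{x}.
\]
So $J$ is an encoding. The maps $K_t=J^{-1}\cE T_t$ are CP, satisfy $\norm{K_tX}=N_t(X)$ and $K_t=K_sB_{t,s}$, and are onto $A$ for $t\geq t_0$.

We claim that \textit{every limit point of $B_n$ has the form $J'K_0$ for some encoding $J'$ of $A$.} Given a convergent subsequence, refine it so that $B_{t,n}\to T'_t$ for every $t$. Since $\norm{T'_tX}=\norm{K_tX}$, for $t\geq t_0$ there is a unique linear isometry $J'_t$ with $T'_t=J'_tK_t$. The relation $T'_t=T'_sB_{t,s}$ shows that $J'_t=J'$ does not depend on $t$, and that $T'_0=J'K_0$. Moreover $K_{n_k}J\to J^{-1}\cE J=\id$, so $J'=\lim_kT'_{n_k}J$ is CP. A positive isometry preserves the trace, and the claim follows.

It remains to make the choices measurable. There are finitely many algebras which have an encoding, up to isomorphism. For each of them the encodings form a compact set, as do the CP maps $K$ with $\tr K\rho_*=1$. The function $\limsup_n\min_J\norm{B_n-JK}$ is measurable in the record and Lipschitz in $K$, and by the claim it a.s. vanishes for some pair $(A,K)$. Such a pair can be selected measurably \cite{select}. Let $A_n$ be the most likely value of $A$ given $\FF_n$, and let $\hat K_n$ be the conditional expectation of $K\,1_{A=A_n}$ given $\FF_n$. By martingale convergence, a.s. $A_n=A$ for large $n$ and $\hat K_n\to K$. Taking for $J_n$ a measurable minimizer of $\norm{B_n-J\hat K_n}$ proves $i)$.

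The density of $\PP_\rho$ with respect to $\PP$ on $\FF_n$ is $\tr B_n\rho$. It is bounded and tends to $\tr K\rho$, which gives the Born rule. Also
\begin{equation}\label{eq:state}
\tr(K\rho)\,\norm{\rho_n-J_n\rho_\infty}\leq2d\,\norm{B_n-J_nK}.
\end{equation}
If $A_n=A$, this follows from the inequality $\norm{x/\norm{x}-y/\norm{y}}\leq2\norm{x-y}/\norm{y}$. Otherwise the left side is at most $d$, while $\norm{B_n}\geq1$. This proves $ii)$, and shows that (\ref{eq:main}) implies (\ref{eq:mainstate}).\\

For $iii)$ and $iv)$ the probes are identical, so $\QQ$ is a product measure. The constants $C$ and $\kappa<1$ depend only on the probe and may change from line to line. We shall use twice the fact that a nonnegative submultiplicative sequence decays exponentially as soon as one of its terms is smaller than $1$. Let $\theta$ be the shift of the record. Under $\PP$, the record shifted by $\theta^t$ has law $\PP_{\Psi^t\rho_*}\leq d\,\PP$.

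We first recall the sectors \cite{BGP,KM}, with proofs since $I$ may be infinite. Let $\Psi_\infty$ be the Ces\`aro limit of $\Psi^n$. If $\tau$ is an extreme invariant state and $U\in\FF_k$, then $\Psi_\infty\int_UW_k\tau\,d\QQ$ is invariant and at most $\tau$, so it equals $\PP_\tau(U)\tau$. Hence $\PP_\tau(U\cap\theta^{-n}U')$ tends to $\PP_\tau(U)\PP_\tau(U')$ in the Ces\`aro sense for every event $U'$, and $\PP_\tau$ is ergodic. Decompose $\sigma=\Psi_\infty\rho_*$ into finitely many extreme invariant states and group those with the same law. This writes $\sigma$ as a mixture, with positive weights, of invariant states $\sigma_\gamma$ with distinct ergodic laws $\PP_\gamma$. Let $\Omega_\gamma$ be the shift invariant event that the frequencies of a countable generating algebra of cylinder events are those of $\PP_\gamma$. Since $\PP$ and $\PP_\sigma$ agree on invariant events, almost every record lies in exactly one $\Omega_\Gamma$.

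Let $\HH_\gamma$ be the support of $\sigma_\gamma$. Since $\int W_n\sigma_\gamma\,d\QQ=\sigma_\gamma$, the maps $W_n$ preserve $\QQ$-a.s. the matrices supported on $\HH_\gamma$. Likewise the Kraus operators of $\Psi$ preserve the support of $\sigma$. So, if $\Pi$ projects on the kernel of $\sigma$, then $\tr\Pi\Psi^nX=\tr\Pi\Psi^n(\Pi X\Pi)$. The sequence $\tr\Pi\Psi^n\one$ is therefore submultiplicative. Its Ces\`aro limit is $d\tr\Pi\sigma=0$, so it decays exponentially. From $X\leq2\Pi X\Pi+2(\one-\Pi)X(\one-\Pi)$, valid for $X\geq0$, we get
\begin{equation}\label{eq:transient}
\PP_{\Psi^t\rho_*}\leq C\,\PP_\sigma+C\kappa^t\,\PP .
\end{equation}
We also get $\tr\Pi B_n\rho_*\to0$ a.s., because the expectations are summable. Write $\PP_\rho(\Omega_\gamma)=\tr G_\gamma\rho$ with $0\leq G_\gamma\leq\one$. As $\tr G_\gamma\sigma_\alpha=\delta_{\alpha\gamma}$, the matrix $G_\gamma$ is the identity on $\HH_\gamma$ and vanishes on the other $\HH_\alpha$, so these spaces are orthogonal. Since $\tr G_\gamma B_n\rho_*=\PP(\Omega_\gamma|\FF_n)$ tends to the indicator of $\Omega_\gamma$, we conclude that \textit{a.s. all limit points of $B_n\rho_*$ are supported on $\HH_\Gamma$.}

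Next we attach an algebra to each sector. We have
\begin{equation}\label{eq:shift}
B_{t,n}=\tr(B_{t,n}\rho_*)\;B_{n-t}\circ\theta^t,
\end{equation}
where $\circ\,\theta^t$ means evaluation on the shifted record. The scalar factor tends to $N_t(\rho_*)$, which is positive because $N_t(\one)\geq N_t(B_t\rho_*)=1$. Hence $r_t=r_0\circ\theta^t$. Under $\PP_\gamma$ this sequence is stationary and nondecreasing, so it is constant in $t$. By ergodicity it equals a deterministic number $r_\gamma$. Thus, $\PP_\gamma$-a.s., all limit points of $B_n$ have rank $r_\gamma$, and the map $K_0$ constructed above is onto an algebra of dimension $r_\gamma$.

For $m\geq1$ and $X\in\cX$, consider the continuous function of a CP map $B$
\[
\phi(B)=\int\big|\,\norm{W_mBX}-\norm{BX}\tr W_mB\rho_*\big|\,d\QQ .
\]
Then $\phi(B_n)$ is the conditional expectation of $|\,\norm{B_{n+m}X}-\norm{B_nX}\,|$ given $\FF_n$. The sequence $\norm{B_nX}$ is bounded and converges a.s., so $\EE\phi(B_n)\to0$. Along a deterministic subsequence, $\phi(B_n)\to0$ a.s. for all $m$ and $X\in\cX$. Pick one $\PP_\gamma$-typical record, call its algebra $A_\gamma$, and take a limit point $JK_0$ of $B_n$ along this subsequence. All the functions $\phi$ vanish at $JK_0$, and $K_0$ is onto. So the encoding $J$ of $A_\gamma$ has two properties: \textit{its values are supported on $\HH_\gamma$, and for every $m$ the map $W_mJ$ is $\QQ$-a.s. a nonnegative multiple of an encoding.} We call any encoding of $A_\gamma$ with these properties a \emph{code} of type $\gamma$. Codes play the role of dark subspaces. By Fubini's theorem, if $J$ is a code then $W_mJ$ is $\QQ$-a.s. a multiple of a code of the same type.

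Finitely many codes suffice to reproduce the stationary statistics. Indeed, the linear span of the states $Ja_*$, for $J$ a code of type $\gamma$, is preserved by $\Psi$. It therefore contains an invariant state $\tau=\Psi_\infty Ja_*$, supported on $\HH_\gamma$. Its law is stationary and at most $C\,\PP_\gamma$, so it equals $\PP_\gamma$ by ergodicity. Thus $\tr B_n\tau=\tr B_n\sigma_\gamma$ a.s. Write $\tau$ as a finite linear combination of states $Ja_*$, do so for each $\gamma$, and list the codes used as $J^j$, with types $\gamma(j)$. Define numbers $\ell^j_n\in[0,d]$ and codes $J^j_n$ by
\[
B_nJ^j=\ell^j_nJ^j_n,
\]
with $J^j_n=J^j$ if $\ell^j_n=0$. Since $\ell^j_n=\tr B_nJ^ja_*$, we have a.s.
\begin{equation}\label{eq:compare}
\ell^j_n\leq C\tr B_n\sigma_{\gamma(j)},\qquad\tr B_n\sigma\leq C\max_j\ell^j_n .
\end{equation}

We come to the source of the exponential decay. Fix $\gamma$, put $r=r_\gamma$, and let $s_\gamma(B)$ be the distance from a map $B$ to the maps of rank at most $r$. Up to factors depending only on $d$, this is the $(r+1)$-th singular value of $B$ for the Hilbert--Schmidt product. Let $w(B)$ be the geometric mean of the $r+1$ largest singular values, with $w=0$ if $r=d^2$. Then $s_\gamma\leq Cw$, and $w$ is submultiplicative because $w(B)^{r+1}$ is the operator norm of the exterior power $\wedge^{r+1}B$. Let $\nu(B)$ be the norm of the restriction of $B$ to matrices supported on $\HH_\gamma$. For positive $B$ we have $\tr B\sigma_\gamma\leq\nu(B)\leq C\tr B\sigma_\gamma$. Set
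\[
f_n=\int\sqrt{\nu(W_n)w(W_n)}\,d\QQ=\EE\sqrt{\nu(B_n)w(B_n)} .
\]
The first expression shows that $f_{n+m}\leq f_nf_m$. In the second the integrand is bounded, and $\tr B_n\sigma_\gamma$ tends to $Z_\gamma=d\PP_\gamma/d\PP$. Where $Z_\gamma=0$ we have $\nu(B_n)\to0$. Where $Z_\gamma>0$ the laws $\PP$ and $\PP_\gamma$ have the same null sets, so the limit points of $B_n$ have rank $r$ and $w(B_n)\to0$. Hence $f_n\to0$, and the decay is exponential. A bounded nonnegative variable is at most a constant times its square root, so we can fix $\eta\in(0,1)$ such that, for all $\gamma$ and $n$,
\begin{equation}\label{eq:decay}
\EE\big[\tr(B_n\sigma_\gamma)\,s_\gamma(B_n)\big]\leq C\eta^{3n}.
\end{equation}

Two elementary estimates will turn (\ref{eq:decay}) into (\ref{eq:main}). The first says that a code which is not too unlikely captures all of $B_n$. \textit{Let $R^j_n$ be the decoder of $J^j_n$ and $e^j_n=(\id-J^j_nR^j_n)B_n$. If $\ell^j_n>0$, then}
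\begin{equation}\label{eq:capture}
\norm{e^j_n}\leq8d\,s_{\gamma(j)}(B_n)/\ell^j_n .
\end{equation}
Write $s=s_{\gamma(j)}(B_n)$ and $\ell=\ell^j_n$. Since $\norm{e^j_n}\leq2d$, we may assume $s<\ell/2$. Take $T$ of rank at most $r_{\gamma(j)}$ with $\norm{B_n-T}=s$. Then $\norm{TJ^ja}\geq\ell\norm{a}/2$, so $TJ^j$ is injective and has the same range as $T$. For $\norm{X}=1$ we can thus write $TX=TJ^ja$, with $\norm{a}\leq2\norm{T}/\ell\leq3d/\ell$. As $e^j_nJ^j=0$,
\[
e^j_nX=(\id-J^j_nR^j_n)(B_n-T)(X-J^ja).
\]
The norm of this is at most $2s(1+3d/\ell)\leq8ds/\ell$.

The second estimate says that one more probe then changes little. Let $b_n=\norm{B_{n,n+1}}$, so that $\EE(b_n|\FF_n)\leq d$. \textit{Let $J,J'$ be encodings with decoders $R,R'$, such that $B_{n,n+1}J=cJ'$. If $e=(\id-JR)B_n$, then}
\begin{equation}\label{eq:step}
\begin{split}
|c-1|&\leq b_n\norm{e},\\
\norm{R'B_{n+1}-RB_n}&\leq(d+1)\,b_n\norm{e}.
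\end{split}
\end{equation}
Indeed $B_{n+1}=cJ'RB_n+B_{n,n+1}e$. Applying this to $\rho_*$ and taking the trace gives the first bound. Composing it with $R'$ then gives the second.

Let $U^j_n$ be the event $\ell^j_n\geq\eta^n$. On it, $1/\ell^j_n\leq\eta^{-2n}\ell^j_n$. So (\ref{eq:compare}), (\ref{eq:decay}) and (\ref{eq:capture}) give the first of the following bounds, and (\ref{eq:step}) gives the second:
\begin{align}
\EE\big[\norm{e^j_n}\,;\,U^j_n\big]&\leq C\eta^n,\label{eq:good}\\
\EE\big[\,|\ell^j_{n+1}/\ell^j_n-1|\,;\,U^j_n\big]&\leq C\eta^n.\label{eq:ratio}
\end{align}
On $U^j_n\setminus U^j_{n+1}$ the ratio in (\ref{eq:ratio}) is below $\eta$, so
\begin{equation}\label{eq:drop}
\PP(U^j_n\setminus U^j_{n+1})\leq C\eta^n .
\end{equation}

We can now choose the encodings. The first outcomes may rule out every code, so we allow codes to be started later. A \emph{trial} is a pair $(t,j)$, standing for the code $J^j$ started at time $t$. It is \emph{good} at time $n\geq t$ if the record shifted by $\theta^t$ lies in $U^j_{n-t}$. Start with any trial $(0,j)$, which is good at time $0$. At time $n\geq1$, keep the current trial if it is good at both times $n-1$ and $n$. Otherwise \emph{restart}: take $t=\lfloor n/2\rfloor$ and the first $j$ which maximizes $\ell^j_{n-t}\circ\theta^t$. The trial $(t,j)$ in use at time $n$ always has $t\leq n/2$. We define $J_n=J^j_{n-t}\circ\theta^t$ and $A_n=A_{\gamma(j)}$, regarding the algebras of different sectors as different. With $R_n$ the decoder of $J_n$, we set
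\[
L_n=R_nB_n,\qquad e_n=B_n-J_nL_n .
\]

The trial in use at time $n$ is good unless no trial with $t=\lfloor n/2\rfloor$ is. By (\ref{eq:compare}),
\[
\PP_\sigma\big(\max_j\ell^j_m<\eta^m\big)\leq C\eta^m .
\]
So, by (\ref{eq:transient}), the trial in use is good except with probability $C\kappa^n$. A restart at time $n+1$ requires either this exception, or that some trial with $t\leq n/2$ be good at time $n$ but not at time $n+1$. Summing (\ref{eq:drop}) over these trials gives
\begin{equation}\label{eq:restart}
\PP(\text{restart at time }n+1)\leq C\kappa^n .
\end{equation}

When $(t,j)$ is in use, (\ref{eq:shift}) gives
\begin{equation}\label{eq:error}
e_n=\tr(B_{t,n}\rho_*)\,(e^j_{n-t}\circ\theta^t)\,B_t .
\end{equation}
The scalar factor equals $p_t\,(p_{n-t}\circ\theta^t)/p_n$. Since $\QQ$ is a product measure, every $\FF_{n-t}$-measurable $Y\geq0$ satisfies $\EE[\tr(B_{t,n}\rho_*)\,Y\circ\theta^t]\leq\EE Y$. We use (\ref{eq:good}) when the trial in use is good, summing over $t\leq n/2$ and $j$, and the bound $\norm{e_n}\leq2d$ when it is not. This yields $\EE\norm{e_n}\leq C\kappa^n$.

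View all the $L_n$ as maps into $\bigoplus_\gamma A_\gamma$. Without a restart at time $n+1$, (\ref{eq:step}) applies to $J_n$ and $J_{n+1}$. With one, $\norm{L_{n+1}-L_n}\leq2d$. Hence $\EE\norm{L_{n+1}-L_n}\leq C\kappa^n$, and $L_n$ converges a.s. to a CP map $K$ with
\begin{equation}\label{eq:L}
\EE\norm{L_n-K}\leq C\kappa^n .
\end{equation}
Since $\norm{B_n-J_nK}\leq\norm{e_n}+\norm{L_n-K}$, this proves (\ref{eq:main}), and hence a.s. convergence as well. By (\ref{eq:restart}) there is a.s. a last trial $(t,j)$, which is good at all large times. The limit points of $B_n\rho_*$ are then supported on $\HH_{\gamma(j)}$, so $\gamma(j)=\Gamma$ and $K$ takes its values in $A_\Gamma$. This completes the proof of $iii)$.

For $iv)$ we need the theorem of Furstenberg and Kesten \cite{FK}: \textit{for a product of $n$ bounded, stationary and ergodic random matrices, $n^{-1}$ times the logarithm of the norm converges a.s. to a constant in $[-\infty,\infty)$.} Applied to $\wedge^kW_n$ under $\PP_\gamma$, it defines $\lambda_1+\cdots+\lambda_k$. As $p_n\leq\norm{W_n}\leq d\,p_n$, we have $n^{-1}\log p_n\to\lambda_1$. This limit is nonnegative, because the mean of $1/p_n$ under $\PP_\gamma$ is at most $d$. All limit points of $B_n$ have rank $r_\gamma$, so its first $r_\gamma$ singular values stay bounded above and away from zero. Therefore $\lambda_1=\cdots=\lambda_{r_\gamma}$ and
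\begin{equation}\label{eq:gap}
\lim_{n\to\infty}\frac1n\log s_\gamma(B_n)=-\Delta_\gamma,\qquad\PP_\gamma\text{-a.s.}
\end{equation}
By (\ref{eq:decay}) and the Borel--Cantelli lemma, $\Delta_\gamma\geq-3\log\eta>0$.

Suppose that $U^j_n$ holds for all large $n$. By (\ref{eq:ratio}) the numbers $|\ell^j_{n+1}/\ell^j_n-1|$ are then a.s. summable, so $\ell^j_n$ has a positive limit. By (\ref{eq:compare}), $Z_{\gamma(j)}>0$, so (\ref{eq:gap}) applies. Then (\ref{eq:capture}) shows that $e^j_n$ decays at rate at least $\Delta_{\gamma(j)}$. This a.s. implication also holds for every shift of the record, hence for the last trial. The scalar factor in (\ref{eq:error}) converges, so $e_n$ decays at rate at least $\Delta_\Gamma$. By Borel--Cantelli, $b_n\leq n^2$ for large $n$, and (\ref{eq:step}) gives the same rate for $L_n-K$. This proves (\ref{eq:rate}).

Conversely, any $K$ satisfying $i)$ has $\norm{KX}=N_0(X)$, so its rank is $r_\gamma$ under $\PP_\gamma$. Then $\norm{B_n-J_nK}\geq s_\gamma(B_n)$, and (\ref{eq:gap}) gives the matching lower bound. If some invariant state has full rank, so does $\sigma$, and $\PP\leq C\,\PP_\sigma$. This proves $iv)$.

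Let us see how \cite{BB} is recovered. There $\Phi(i)$ has a single Kraus operator, diagonal in the pointer basis, and the pointer states $\ket{\alpha}$ have distinct outcome laws $p(\cdot|\alpha)$. The map $B_n$ multiplies $\ket{\alpha}\bra{\beta}$ by a number of modulus $d\sqrt{q_n(\alpha)q_n(\beta)}$, where $q_n$ is the Bayesian posterior for a uniform prior. The sectors are the pointer states, $A_\gamma=\mathbb{C}$, and $K\rho=d\,\bra{\Gamma}\rho\ket{\Gamma}$. The law of large numbers gives $\Delta_\gamma=\frac12\min_{\alpha\neq\gamma}S(\gamma|\alpha)$, where $S(\gamma|\alpha)$ is the relative entropy of $p(\cdot|\gamma)$ with respect to $p(\cdot|\alpha)$. The factor $\frac12$ appears because we also follow the coherences.\\

Two examples prove $v)$. First take a qubit. Let the $n$-th probe measure it in the basis $\ket{0},\ket{1}$ with probability $1/(n+1)$, and otherwise do nothing and say so. Compare the initial states $\ket{0}\bra{0}$ and $\one/2$ on the event that the first $n$ probes do nothing and a later one returns $0$. The two trajectories eventually coincide, so they have the same $\rho_\infty$, but they are at distance $1$ at time $n$. The event has probability $1/(2n+2)$ for $\one/2$, and on it the law for $\ket{0}\bra{0}$ is twice as large. So the left side of (\ref{eq:mainstate}) is at least $1/(4n+4)$, for any choice satisfying $ii)$.

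Second, take a Hilbert space with a basis $\ket{u}$ indexed by the finite binary words, and probes with a single outcome. Let $\Psi$ measure $u$, discard the result, and replace $u$ by $u$, $u0$ or $u1$ with probabilities $\frac12,\frac14,\frac14$. The trajectories started at $u0$ and $u1$ remain orthogonal. The distance between their average and the trajectory started at $u$ is that between a binomial law and its translate by one, which tends to zero. If $ii)$ held, with encodings into the trace class, then for a fixed encoding $J$ the density matrices $x_u=JK\ket{u}\bra{u}$ would satisfy $x_u=\frac12(x_{u0}+x_{u1})$ and $x_{u0}x_{u1}=0$. Iterating gives $\tr x_u^2\leq2^{-k}$ for all $k$, which is absurd. A different obstruction, for perfect measurements, is described in \cite{GV}.\\

We end with two consequences of $iii)$. A quantum filter is the trajectory $\hat\rho_n$ computed from the true record and a guessed initial state $\hat\rho$, whose support contains that of $\rho$. Then $\PP_\rho\leq c\,\PP_{\hat\rho}$ for some $c$. Since encodings preserve distances, (\ref{eq:mainstate}) gives
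\[
\EE_\rho\big|\,\norm{\rho_n-\hat\rho_n}-\norm{\rho_\infty-\hat\rho_\infty}\,\big|\leq(1+c)\,C\kappa^n .
\]
Hence \textit{with identical probes, a filter which converges to the true state does so exponentially fast in mean.} This was proved in \cite{BAGG} for perfect measurements without dark subspaces. Convergence holds for all such pairs $(\rho,\hat\rho)$ exactly when every $A_\gamma$ is $\mathbb{C}$. That condition is clearly sufficient. Conversely, taking $\hat\rho=\rho_*$ and $\rho$ in a basis of full rank states forces $K$ to have rank one a.s., so that $r_\gamma=1$.

Now let $I$ be finite and let $\tau$ be an invariant state. Under $\PP_\tau$, the conditional entropies $h_n=H(i_{n+1}|i_1,\dots,i_n)$ of the record decrease to its entropy rate $h_\infty$. We claim that
\begin{equation}\label{eq:entropy}
0\leq h_n-h_\infty\leq C\kappa^n .
\end{equation}
By stationarity $h_n=H(i_1|i_2,\dots,i_{n+1})$. This is the sum over $i$ of $-\EE_\tau\,x_n\log x_n$, where $x_n=y_n/z_n\in[0,1]$, $y_n=\mu(i)\tr B_n\Phi(i)\tau$ and $z_n=\tr B_n\tau$. Define $x,y,z$ in the same way with $K$ in place of $B_n$. Then
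\[
\EE_\tau|x_n-x|\leq\EE|y_n-y|+\EE|z_n-z|\leq C\kappa^n
\]
by (\ref{eq:L}), because $\tr B_nX=\tr L_nX$. As $x\log x$ is H\"older continuous of order $\frac12$ on $[0,1]$, (\ref{eq:entropy}) follows. A hidden Markov model which moves from $u$ to $u'$ and emits $i$ with probability $P_i(u,u')$ is the case
\[
\mu(i)\Phi(i)\rho=\sum_{u,u'}P_i(u,u')\,\bra{u}\rho\ket{u}\;\ket{u'}\bra{u'} .
\]
So \textit{(\ref{eq:entropy}) holds for every stationary hidden Markov model with finitely many states and symbols}, without the hypotheses of \cite{Birch,Travers}. Unlike those works, our argument gives no explicit value of $\kappa$. It identifies the optimal almost sure rate of collapse, but not the optimal rate in mean.

\end{document}
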